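\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dimF}{\dim_{\mathrm F}}
\newcommand{\boldparagraph}[1]{\smallskip\paragraph{\textbf{#1}}}

\title[Mandelbrot Cascades on Curves Are Rajchman: A Short Proof]
{A Short Proof That Canonical Mandelbrot Cascades on Curves Are Rajchman}
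\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cai, Cheng, Fang, Li, Qu and Xiao proved that the canonical dyadic Mandelbrot
cascade is almost surely a Rajchman measure under the Kahane--Peyri\`ere
condition alone. They proved the same for its image under any fixed $C^2$ arc
or Jordan curve of nonvanishing curvature. We give a short proof of all three
theorems.

A barrier produces a martingale that lies below the cascade, carries nearly
all of its expected mass, and gives exponentially small mass to every dyadic
interval. One application of Burkholder's inequality shows that the Fourier
transform of its limit belongs to $L^p$ for large $p$, and so vanishes at
infinity. The argument also shows that the cascade has polynomial Fourier decay
once an arbitrarily small expected mass is removed, even when its own Fourier
dimension is zero.
\end{abstract}

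\maketitle
\tableofcontents

\section{Introduction and main results}\label{S:intro}

\subsection{The Rajchman problem and its history}

A Mandelbrot cascade is obtained from Lebesgue measure by multiplying, on every
dyadic interval, by an independent copy of a mean-one weight $W$. Mandelbrot
proposed it as a model of turbulent dissipation \cite{Man74}, and Kahane and
Peyri\`ere determined when the limit is nontrivial \cite{KP76}. The question of
how its Fourier transform behaves at infinity was raised in \cite{Man76} and
taken up again in \cite{Kah93}.

For a finite measure $\sigma$ on $\R^d$, write
\[
 \widehat\sigma(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\sigma(x),
 \qquad
 \dimF\sigma=\sup\bigl\{s\in[0,d]:\widehat\sigma(\xi)=O(|\xi|^{-s/2})\bigr\}.
\]
The measure is \emph{Rajchman} if $\widehat\sigma(\xi)\to0$ as $|\xi|\to\infty$;
see \cite{Lyo95} for a survey. A Rajchman measure may have Fourier dimension
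zero.

\boldparagraph{Dimension formulas and the endpoint.}
Under additional moment or tail hypotheses, the Fourier dimension was computed
by Chen, Han, Qiu and Wang \cite{CHQW} and by Chen, Li and Suomala \cite{CLS}
for the interval, and by Ryou and Suomala \cite{RS} for curves. Those hypotheses
were removed in \cite{Dim,DimCurves}. The formulas give dimension zero when
$\E W^q=\infty$ for all $q>1$, and in that case they do not decide whether the
transform tends to zero. Cai, Cheng, Fang, Li, Qu and Xiao \cite{Source} proved
that it does. The purpose of this note is to reprove their theorems.

\boldparagraph{Related random measures.}
Fourier decay for fractal percolation is due to Shmerkin and Suomala
\cite{SS}. Gaussian multiplicative chaos on the circle is Rajchman by Garban
and Vargas \cite{GV} in the subcritical range, and by Cai, Chen, Fang and Guo
\cite{CCFG} at criticality. Wong \cite{Wong} obtained a logarithmic rate for
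critical $\star$-scale invariant chaos.

\subsection{Heavy tails, uniformity, and curvature}

The proof in \cite{Source} addresses three difficulties.

\boldparagraph{Heavy tails.}
The weight need not have any moment of order above one. In \cite{Source} the
increments are capped at a level depending on the frequency. The large jumps,
their compensators and the terminal masses are then estimated separately, using
a lower-deviation theorem and exact dimensionality.

\boldparagraph{Uniformity.}
All large frequencies must be controlled on one event. This is done there with
grids on dyadic annuli and the inequalities of Bernstein and Freedman.

\boldparagraph{Curvature.}
The stationary points of the phase move with the direction of the frequency.
They are isolated there by a frequency-dependent partition of unity.

\smallskip
All three difficulties are aggravated by the absence of a decay rate for the
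cascade. The Rajchman property, however, passes to limits in total variation.
We may therefore begin by replacing the cascade with a nearby measure that does
have a rate, and for that measure crude estimates are enough.

\subsection{Assumptions and main theorems}

We assume only that
\begin{equation}\label{E:KP}
 W\ge0,\qquad \E W=1,\qquad \chi:=1-\E[W\log_2W]>0,
\end{equation}
with $0\log_20=0$. Since $w\log_2w$ is bounded below, \eqref{E:KP} includes the
condition $\E[W|\log_2W|]<\infty$. Jensen's inequality gives $\chi\le1$. Let
$\mu$ and $\mu^\T$ be the dyadic cascades generated by $W$ on $[0,1]$ and on
$\T=\R/\mathbb Z$; their construction is recalled in Section~\ref{S:prelim}.

\begin{theorem}[Interval]\label{T:interval}
Almost surely, $\widehat\mu(\xi)\to0$ as $|\xi|\to\infty$ in $\R$.
\end{theorem}

\begin{definition}
A $C^2$ map $\gamma$ from $[0,1]$ or $\T$ to $\R^2$ is \emph{nondegenerate} if
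$\det(\gamma'(t),\gamma''(t))\ne0$ for every $t$.
\end{definition}

\begin{theorem}[Arcs]\label{T:arc}
Fix a nondegenerate $\gamma:[0,1]\to\R^2$. Almost surely,
$\widehat{\gamma_\#\mu}(\xi)\to0$ as $|\xi|\to\infty$ in $\R^2$.
\end{theorem}

\begin{theorem}[Closed curves]\label{T:jordan}
Fix a nondegenerate $\Gamma:\T\to\R^2$. Almost surely,
$\widehat{\Gamma_\#\mu^\T}(\xi)\to0$ as $|\xi|\to\infty$ in $\R^2$.
\end{theorem}

These are the three main theorems of \cite{Source}, except that the curves need
not be embedded. On extinction the conclusions are trivial. The proof also
gives the following statement, which is not in \cite{Source}.

\begin{corollary}[Polynomial decay up to small mass]\label{C:poly}
Let $0<\theta<\chi$ and $\varepsilon>0$. There is a random measure $\nu$ with
$0\le\nu\le\mu$ and $\E(\mu-\nu)([0,1])\le\varepsilon$ such that
$\dimF\nu\ge\theta$ almost surely. For each fixed nondegenerate
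$\gamma:[0,1]\to\R^2$, also $\dimF\gamma_\#\nu\ge\theta/3$ almost surely.
\end{corollary}

\subsection{Ideas of the proof}

There are three steps. Each uses a known device, and what is new here is their
combination.

\boldparagraph{A minorant below a barrier.}
We multiply the mass of each dyadic interval by the conditional probability
that a size-biased path through it never crosses a barrier. The result is again
a martingale, and its masses in generation $n$ are at most $K2^{-\theta n}$.
Size-biasing goes back to \cite{KP76,LPP} and is central to \cite{Source}.
Killing at a barrier and correcting by a harmonic function is the truncation of
Biggins and Kyprianou \cite{BK}; see also \cite{Aid}, and \cite{MM} for the gain
in integrability that killing brings. Discarding overly thick points at a small
cost in $L^1$ is the idea of Berestycki \cite{Ber}. Barriers were used for the
Rajchman property of Gaussian chaos in \cite{GV,CCFG}.

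\boldparagraph{A self-bounding square function.}
The square function of the minorant is controlled by its own total mass.
Burkholder's inequality therefore bounds all moments of the mass, and with them
all moments of the Fourier transform. Martingale moment inequalities were
applied to Fourier coefficients of cascades in \cite{CHQW}.

\boldparagraph{Integration over frequencies.}
A sufficiently high moment is integrable in $\xi$, and a uniformly continuous
function in $L^p$ vanishes at infinity. This is a form of Kahane's moment method
\cite{Kah85}, and is related to the use of convolution powers in \cite{GV}. Any
power of decay suffices, so the curve enters only through one van der Corput
bound on subintervals, as in the treatment of the circle in \cite{CLS}.

\subsection{Scope and organization}

As in \cite{Source}, the null set may depend on the parametrized curve. Beyond
basic measure theory, the proofs use the strong law of large numbers,
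martingale convergence and Burkholder's inequality. They use no result of
\cite{Source} and no dimension theory.

Section~\ref{S:prelim} fixes notation. Section~\ref{S:minorant} contains all of
the probability and proves Theorem~\ref{T:interval}. Section~\ref{S:arcs} proves
Theorem~\ref{T:arc}, and Section~\ref{S:jordan} proves Theorem~\ref{T:jordan}
and Corollary~\ref{C:poly}.

\section{Cascade preliminaries and notation}\label{S:prelim}

\subsection{The cascades}

For a finite binary word $u$, let $|u|$ be its length and $I_u\subset[0,1]$ the
corresponding dyadic interval of length $2^{-|u|}$. If $u\ne\varnothing$, let
$u^-$ be its parent. We write $v\prec u$ when $v$ is a proper prefix of $u$,
possibly empty. Let $(W_u)_{u\ne\varnothing}$ be independent copies of $W$, and
set
\[
 A_\varnothing=1,\qquad A_u=\tfrac12W_uA_{u^-},\qquad
 d\mu_n=\sum_{|u|=n}2^nA_u\one_{I_u}\,dt .
\]
The cascade $\mu$ is the almost sure weak limit of $\mu_n$, which exists by
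Fact~\ref{F:weak} below. The circle cascade is built in the same way on the
dyadic arcs of $\T$. Its approximations are thus $q_\#\mu_n$, where
$q:[0,1]\to\T$ is the quotient map. Since $q$ is continuous,
\begin{equation}\label{E:circle}
 \mu^\T=q_\#\mu .
\end{equation}

\subsection{Two martingale facts}

We write $\|X\|_p=(\E|X|^p)^{1/p}$.

\begin{fact}[see \cite{Kah87}]\label{F:weak}
Let $\sigma_n$ be random finite positive measures on $[0,1]$ such that
$\int g\,d\sigma_n$ is a martingale for every continuous $g\ge0$. Then
$\sigma_n$ converges weakly almost surely.
\end{fact}

To see this, apply martingale convergence to a countable dense set of such $g$
containing the constant $1$.

\begin{fact}[Burkholder \cite{Bur}]\label{F:burk}
For $2\le p<\infty$ there is $c_p<\infty$ such that, if $d_0$ is a constant and
$d_1,\dots,d_m$ are complex martingale differences in $L^p$, then
\[
 \Bigl\|\sum_{k=0}^m d_k\Bigr\|_p^2
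 \le c_p\Bigl\|\sum_{k=0}^m|d_k|^2\Bigr\|_{p/2}.
\]
\end{fact}

The complex case follows from the real one by taking real and imaginary parts.

\section{The barrier minorant and a Rajchman criterion}\label{S:minorant}

Fix $0<\theta<\chi$ and $\varepsilon>0$. Note that $\theta<1$.

\subsection{Construction of the minorant}

\begin{lemma}\label{L:minorant}
There are a constant $K<\infty$ and random variables $x_u$, indexed by the
finite binary words, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $x_u$ depends only on the weights along the path from the root to $u$,
and the constant $x_\varnothing$ is at least $1-\varepsilon$.
\item $0\le x_u\le\min\{A_u,\,K2^{-\theta|u|}\}$.
\item $\E[x_u\mid W_v,\ v\ne u]=\frac12x_{u^-}$ for $u\neq\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_1^\star,W_2^\star,\dots$ be independent with the size-biased law
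$w\,\PP(W\in dw)$. The variables $\log_2(2^{\theta-1}W_j^\star)$ are integrable
with mean $\theta-\chi<0$. By the strong law of large numbers,
\[
 R=\sup_{k\ge0}\ \prod_{j=1}^k\bigl(2^{\theta-1}W_j^\star\bigr)
\]
is almost surely finite. Choose $K$ with $\PP(R\le K)\ge1-\varepsilon$, and put
$h(y)=\PP(yR\le K)$ for $y\ge0$. We have
$R=\max\{1,2^{\theta-1}W_1^\star R'\}$, where $R'$ is a copy of $R$ independent
of $W_1^\star$. Hence
\begin{equation}\label{E:harmonic}
 h(y)=\one_{\{y\le K\}}\,\E\bigl[W\,h(2^{\theta-1}Wy)\bigr].
\end{equation}
Define
\[
 B_u=2^{\theta|u|}A_u,\qquad
 x_u=A_u\,h(B_u)\prod_{v\prec u}\one_{\{B_v\le K\}}.
\]
Then (i) holds, with $x_\varnothing=h(1)$. Property (ii) holds because
$0\le h\le1$ and $h$ vanishes on $(K,\infty)$. Finally,
$A_u=\frac12W_uA_{u^-}$ and $B_u=2^{\theta-1}W_uB_{u^-}$, so integrating out
$W_u$ gives
\[
 \E[x_u\mid W_v,\ v\ne u]
 =\tfrac12A_{u^-}\,
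 \E\bigl[W\,h(2^{\theta-1}Wy)\bigr]\Big|_{y=B_{u^-}}
 \prod_{v\prec u}\one_{\{B_v\le K\}}.
\]
By \eqref{E:harmonic}, the expectation on the right combines with the factor
$v=u^-$ of the product to give $h(B_{u^-})$. This proves (iii).
\end{proof}

Set
\[
 d\nu_n=\sum_{|u|=n}2^nx_u\one_{I_u}\,dt,\qquad
 Y_n=\nu_n([0,1])=\sum_{|u|=n}x_u .
\]
By (i) and (iii), the density of $\nu_n$ is a martingale in $n$. So $(Y_n)$ is
a martingale, and by Fact~\ref{F:weak} the measures $\nu_n$ almost surely have
a weak limit $\nu$. By (ii), $\mu_n-\nu_n$ is a positive measure, and its
expected mass is $1-x_\varnothing$. Passing to the limit with Fatou's lemma, we
obtain
\begin{equation}\label{E:close}
 0\le\nu\le\mu,\qquad \E(\mu-\nu)([0,1])\le\varepsilon .
\end{equation}

\subsection{The moment bound}

For a continuous $g:[0,1]\to\mathbb C$, let $g_u=2^{|u|}\int_{I_u}g\,dt$ be its
average over $I_u$.

\begin{lemma}\label{L:moment}
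For $2\le p<\infty$ there is $C=C(p,\theta,K)$ such that, for every continuous
$g$,
\[
 \Bigl\|\int g\,d\nu\Bigr\|_p^2
 \le C\sum_{n\ge0}2^{-\theta n}\max_{|u|=n}|g_u|^2 .
\]
\end{lemma}

\begin{proof}
Put $\Delta_\varnothing=x_\varnothing$, and $\Delta_u=x_u-\frac12x_{u^-}$ for
$u\neq\varnothing$. If $|u|=n\ge1$, the density of $\nu_n-\nu_{n-1}$ on $I_u$
is $2^n\Delta_u$. Therefore
\[
 \int g\,d\nu_N=\sum_{|u|\le N}\Delta_ug_u .
\]
List the words in order of nondecreasing length, and reveal the weights one at
a time in that order. By (i) and (iii), the terms with $u\neq\varnothing$ are
martingale differences.

By (ii) and $\theta<1$, we have $|\Delta_u|\le K2^{-\theta|u|}$. Each parent has
two children, so $\sum_{|u|=n}|\Delta_u|\le Y_n+Y_{n-1}$, where $Y_{-1}=0$. Thus
\[
 \sum_{|u|=n}\Delta_u^2\le K2^{-\theta n}(Y_n+Y_{n-1}).
\]
Since $(Y_n)$ is a martingale, $\|Y_n\|_{p/2}\le\|Y_n\|_p\le\|Y_N\|_p$ for
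$n\le N$. Fact~\ref{F:burk} and the triangle inequality in $L^{p/2}$ now give
\begin{equation}\label{E:self}
 \Bigl\|\int g\,d\nu_N\Bigr\|_p^2
 \le 2c_pK\,\|Y_N\|_p\sum_{n\ge0}2^{-\theta n}\max_{|u|=n}|g_u|^2 .
\end{equation}
For $g=1$ the left side is $\|Y_N\|_p^2$, which is finite because
$Y_N\le K2^N$. Hence
\[
 \|Y_N\|_p\le \frac{2c_pK}{1-2^{-\theta}}\qquad\text{for every }N.
\]
Insert this bound into \eqref{E:self}, let $N\to\infty$, and apply Fatou's
lemma.
\end{proof}

\subsection{The criterion and the interval theorem}

\begin{theorem}[Rajchman criterion]\label{T:criterion}
Let $\gamma:[0,1]\to\R^d$ be continuous. Suppose that there are $\alpha>0$ and
$C_0<\infty$ such that
\begin{equation}\label{E:osc}
 \Bigl|\int_Ie^{-2\pi i\xi\cdot\gamma(t)}\,dt\Bigr|\le C_0|\xi|^{-\alpha}
 \qquad\text{for all intervals }I\subset[0,1]\text{ and all }|\xi|\ge1 .
\end{equation}
Then $\gamma_\#\mu$ is almost surely Rajchman.
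\end{theorem}

\begin{proof}
Let $F=\widehat{\gamma_\#\nu}$, and apply Lemma~\ref{L:moment} to
$g(t)=e^{-2\pi i\xi\cdot\gamma(t)}$. Always $|g_u|\le1$. If $|\xi|\ge1$ and
$T=|\xi|^\alpha$, then also $|g_u|\le C_02^{|u|}/T$, and so
\[
 \sum_{n\ge0}2^{-\theta n}\max_{|u|=n}|g_u|^2
 \le \frac{C_0^2}{T^2}\sum_{2^n\le T}2^{(2-\theta)n}+\sum_{2^n>T}2^{-\theta n}
 \le C\,T^{-\theta}.
\]
Consequently, for every $p\ge2$ there is $C_p$, independent of $\xi$, with
\begin{equation}\label{E:decay}
 \E|F(\xi)|^p\le C_p(1+|\xi|)^{-p\alpha\theta/2}\qquad(\xi\in\R^d).
\end{equation}
Choose $p$ with $p\alpha\theta/2>d$. By Tonelli's theorem, $F\in L^p(\R^d)$
almost surely. As the Fourier transform of a finite measure, $F$ is uniformly
continuous. If it did not vanish at infinity, $|F|$ would exceed a positive
constant on infinitely many disjoint balls of equal radius, which is impossible
for a function in $L^p$. So $F$ vanishes at infinity almost surely, and
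\[
 D:=\limsup_{|\xi|\to\infty}\bigl|\widehat{\gamma_\#\mu}(\xi)\bigr|
 \le(\mu-\nu)([0,1])\qquad\text{almost surely}.
\]
By \eqref{E:close}, $\E D\le\varepsilon$. Since $D$ does not depend on
$\varepsilon$, it follows that $D=0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:interval}]
We have $\bigl|\int_Ie^{-2\pi i\xi t}\,dt\bigr|\le(\pi|\xi|)^{-1}$. Thus
\eqref{E:osc} holds for $d=1$ and $\gamma(t)=t$, with $\alpha=1$.
\end{proof}

\section{Fixed nondegenerate arcs}\label{S:arcs}

It remains to check \eqref{E:osc} for curves. Van der Corput's lemma gives the
exponent $1/2$. We include the standard argument in a cruder form, which is
enough here and uses only $C^2$ regularity.

\begin{lemma}\label{L:vdc}
Every nondegenerate $\gamma:[0,1]\to\R^2$ satisfies \eqref{E:osc} with
$\alpha=1/3$.
\end{lemma}

\begin{proof}
Write $\xi=r\omega$ with $r\ge1$ and $|\omega|=1$, and let
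$\varphi=\omega\cdot\gamma$. The vectors $\gamma'(t)$ and $\gamma''(t)$ span the
plane. By compactness, there is $c>0$ such that
$\max\{|\varphi'(t)|,|\varphi''(t)|\}\ge2c$ for all $t$ and $\omega$. Cut
$[0,1]$ into $m$ intervals, chosen independently of $\omega$, on each of which
$\gamma'$ and $\gamma''$ oscillate by at most $c$. On each piece, either
$|\varphi'|\ge c$ throughout or $|\varphi''|\ge c$ throughout.

Let $\delta=cr^{-1/3}\le c$. The set $\{|\varphi'|<\delta\}$ misses the pieces
of the first kind. On a piece of the second kind $\varphi'$ is monotone, and the
set meets it in at most one interval, of length at most $2\delta/c$. Any
interval $I\subset[0,1]$ therefore splits into a set of measure at most
$2mr^{-1/3}$ and at most $2m$ intervals $J$ on which $|\varphi'|\ge\delta$. On
each such $J$, integration by parts gives
\[
 \Bigl|\int_Je^{-2\pi ir\varphi(t)}\,dt\Bigr|
 \le\frac1{2\pi r}\Bigl(\frac2\delta+\frac{\sup|\gamma''|}{\delta^2}\Bigr)
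 \le C_\gamma r^{-1/3}.
\]
Adding these contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:arc}]
Combine Lemma~\ref{L:vdc} with Theorem~\ref{T:criterion}.
\end{proof}

\section{Jordan curves and further consequences}\label{S:jordan}

\begin{proof}[Proof of Theorem~\ref{T:jordan}]
The map $\gamma=\Gamma\circ q:[0,1]\to\R^2$ is nondegenerate, and
$\Gamma_\#\mu^\T=\gamma_\#\mu$ by \eqref{E:circle}. Theorem~\ref{T:arc} does not
require injectivity, so it applies to $\gamma$.
\end{proof}

This completes the proofs of the three main theorems. The corollary comes from
using \eqref{E:decay} for all $p$.

\begin{proof}[Proof of Corollary~\ref{C:poly}]
Take the measure $\nu$ of Section~\ref{S:minorant}, which satisfies
\eqref{E:close}. Let $\gamma$ satisfy \eqref{E:osc}, and put
$F=\widehat{\gamma_\#\nu}$. Fix $0<s<\alpha\theta/2$ and $p\ge2$ with
$p(\alpha\theta/2-s)>d$. By \eqref{E:decay},
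\[
 \int_{\R^d}|F(\eta)|^p(1+|\eta|)^{ps}\,d\eta<\infty
 \qquad\text{almost surely}.
\]
Since $\gamma_\#\nu$ is finite and compactly supported, some random $L>0$ bounds
both $|F|$ and its Lipschitz constant. If $a=|F(\xi)|>0$, then $|F|\ge a/2$ on
the ball about $\xi$ of radius $a/(2L)\le1/2$. Integrating over this ball shows
that $a^{p+d}(1+|\xi|)^{ps}$ is bounded uniformly in $\xi$. Hence
$F(\xi)=O(|\xi|^{-ps/(p+d)})$ almost surely.

Letting $p\to\infty$ and then $s\uparrow\alpha\theta/2$ along sequences gives
$\dimF\gamma_\#\nu\ge\min\{d,\alpha\theta\}$ almost surely. Now take $\alpha=1$
for the interval and $\alpha=1/3$ for a nondegenerate arc.
\end{proof}

\begin{remark}
Suppose that $\E W^q=\infty$ for every $q>1$. The formulas of
\cite{Dim,DimCurves}, which we do not reprove, show that on non-extinction $\mu$
and its images under nondegenerate embedded curves almost surely have Fourier
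dimension zero. Together with Theorems~\ref{T:interval}, \ref{T:arc} and
\ref{T:jordan}, they yield the corollary on pure Rajchman cascades in
\cite{Source}, by the same deduction as there. Corollary~\ref{C:poly} shows that
the failure of polynomial decay is caused by an arbitrarily small part of the
mass.
\end{remark}

\end{document}
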